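\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,url}

\title{An Upper Bound of $25^n$ for the\\Number of Triangulations of a Planar Point Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\def\endofpr{\hfill$\square$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We show that the number $f(S)$ of triangulations of any set $S$ of $n$ points
in the plane satisfies
\[
f(S)\ \ \le\ \ 25^n .
\]
The previous bound was $30^n$, due to Sharir and Sheffer \cite{SS}.
\end{abstract}

A \textbf{triangulation} of a finite set $S\subset\mathbb R^2$ is a
face-to-face decomposition of its convex hull into triangles whose vertex set is
exactly $S$. How large can their number $f(S)$ be if $|S|=n$? Ajtai, Chv\'atal,
Newborn and Szemer\'edi \cite{ACNS} gave the first exponential bound. After
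several improvements the base was lowered to $59$ by Santos and Seidel
\cite{SaSe}, to $43$ by Sharir and Welzl \cite{SW}, and to $30$ by Sharir and
Sheffer \cite{SS}. The last two proofs move charge to vertices of degree~$3$ and
bound the largest charge that one such vertex receives. Sharir and Sheffer
observed that their scheme cannot give a base below $28\frac{17}{28}$, and left
open the problem of doing better by bounding the average charge
\cite[Section~8]{SS}. We solve this problem.

\begin{thm}\label{main}
Every set $S$ of $n$ points in the plane satisfies
\[ f(S)\ \ \le\ \ 25^n. \]
If a set in general position has a triangular convex hull and $n$ interior
points, then its uniformly random triangulation has, in expectation, at least
$n/25$ interior vertices of degree~$3$.
\end{thm}

\section*{The Three-Branch Approach}

Anclin \cite{An} counts lattice triangulations by building them in a prescribed
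order, chosen so that every step has at most two outcomes. His order runs
through the half-integer midpoints of the edges, which a general point set does
not offer. Our proof has a similar feature around a single vertex: every triangulation
is obtained exactly once by inserting that vertex and then making a sequence of
yes-or-no decisions. We borrow his words ``needle'' and ``haystack''.

The induction by vertex insertion, and the trees of flips that describe an
insertion, come from \cite{SaSe,SW}. The use of negative charges on vertices of
high degree comes from \cite{SS}. Assigning an unflippable edge to its reflex
endpoint goes back to \cite{HNU}, and canonical ways of completing a
triangulation are familiar from enumeration algorithms such as \cite{KT}. We
depart from \cite{SW,SS} in three ways. The charge of a vertex goes to one
canonical retriangulation of its star instead of being shared among all of them.
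It has an extra term that counts reflex angles. Finally, it is averaged along
flips.

Enclose the given points in a large triangle and fix a triangulation of the
region between the two convex hulls. This shows that adding the three corners
does not decrease $f$. A small perturbation preserves the orientation of all
nondegenerate triangles, so it destroys no triangulation; if no three points
were collinear, it also creates none. We may therefore assume from now on that
$S$ consists of the corners of a triangle and $n\ge1$ interior points, with no
three points on a line and no four on a circle.

The two triangles at an inner edge form a quadrilateral. The edge is
\textbf{flippable} if this quadrilateral is convex, and a flip replaces it by
the other diagonal. For a triangulation $T$ and an interior point $p$, let
$s(p,T)$ be the number of edges $pq$ whose quadrilateral has a reflex angle at
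$p$. Let $r(p,T)$ be the number of edges $pq$ whose quadrilateral has a reflex
angle at $q$. Thus $r(p,T)$ counts the reflex vertices of the \textbf{star} of
$p$, the polygon formed by the triangles at $p$. Put
\[
w(p,T)\ \ :=\ \ 22-3\deg_T(p)+s(p,T)-r(p,T).
\]

\begin{lemma}\label{weights}
For every triangulation $T$ of $S$, the sum of $w(p,T)$ over the interior points
$p$ is at least $4n$.
\end{lemma}

\textsc{Proof}: There are $3n+3$ edges, and each corner has degree at least $2$.
So the degrees of the interior points sum to at most $6n$. If $pq$ is counted by
$r(p,T)$, then $q$ is an interior point and $qp$ is counted by $s(q,T)$. Hence
$\sum_p r(p,T)\le\sum_p s(p,T)$.
\endofpr

\textsc{Notation}: Fix an interior point $p$. Suppose that $p$ lies to the left
of the directed line $uv$. We write $C(u,v)$ for the open convex cone with apex
$p$ spanned by $u$ and $v$, and $W(u,v)$ for the part of this cone to the right
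of $uv$. If $x\in W(u,v)$, then $puxv$ is a convex quadrilateral and
\begin{equation}\label{nested}
W(u,x)\cup W(x,v)\ \subseteq\ W(u,v).
\end{equation}
The letter $U$ always denotes a triangulation of $S\setminus\{p\}$. Its
\textbf{root} is the triangle $abc$ that contains $p$, labelled
counter-clockwise.

\begin{defn}\label{hay}
The directed sides $ab,bc,ca$ of the root of $U$ are \textbf{candidates}. A
candidate $uv$ is a \textbf{needle} with \textbf{tip} $x$ if $U$ has a triangle
$uxv$ to the right of $uv$ and
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $x\in W(u,v)$;
\item[\rm(ii)] $x$ lies outside the circle through $a,b,c$;
\item[\rm(iii)] whenever $uv$ equals or descends from the second child of a
needle $u'v'$ with tip $x'$, the point $x$ lies to the right of the line $u'x'$.
\end{itemize}
In this case $ux$ and $xv$ become candidates, the \textbf{first} and the
\textbf{second child} of $uv$. A \textbf{haystack} of $U$ is a set of needles
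that is closed under taking parents.
\end{defn}

The recursion stops because the cone of a child contains fewer points of $S$
than the cone of its parent. Given a haystack $H$, join $p$ to $a,b,c$ and then
flip the edges of $H$, parents before children. When a needle $uv$ with tip $x$
is reached, its two triangles are $puv$ and $uxv$, so by (i) it can be flipped
to $px$. We obtain a triangulation $T(U,H)$ of $S$, in which the neighbours of
$p$ are $a,b,c$ and the tips of the needles in $H$.

\begin{lemma}\label{bij}
Every triangulation of $S$ equals $T(U,H)$ for exactly one pair $(U,H)$.
\end{lemma}

\textsc{Proof}: Let $V$ be the set of neighbours of $p$ in a triangulation $T$.
The point $p$ is interior to the convex hull of $V$. Hence exactly one triangle
$abc$ with vertices in $V$ contains $p$ and has no point of $V$ inside its
circumcircle, namely the triangle at $p$ in the Delaunay triangulation of~$V$.
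Each of its sides $uv$ satisfies
\begin{equation}\label{inv}
V\cap C(u,v)\ \subseteq\ W(u,v).
\end{equation}
Suppose that $uv$ satisfies (\ref{inv}) and that $V\cap C(u,v)$ is not empty.
Order this set by the angle $\angle vux$, take its first point $x$, and add the
triangle $uxv$. Every other point $y$ of the set lies to the right of $ux$. So
$y$ is outside both triangles $puv$ and $uxv$, and hence outside the
quadrilateral $puxv$. It follows that $ux$ and $xv$ satisfy (\ref{inv}), and we
continue with them.

At each stage the triangles found so far tile the polygon that joins their
vertices in angular order around $p$. At the end they therefore triangulate the
star of $p$. Substituting them for the triangles at $p$ gives a
triangulation~$U$. The edges $uv$ for which a point $x$ was chosen satisfy
(i)--(iii). They form a haystack $H$ with $T(U,H)=T$.

Conversely, let $T=T(U,H)$. By (ii), the root of $U$ is the Delaunay triangle
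above. Let $uv$ be a side of the root or a child of a member of $H$. Then
$V\cap C(u,v)$ consists of the tips of the members of $H$ that equal or descend
from $uv$. In particular, $uv\in H$ exactly if this set is not empty. In that
case let $x$ be the tip of $uv$. All points of the set are to the right of $uv$,
by (\ref{nested}). Those other than $x$ are also to the right of $ux$: for the
tips coming from the first child this follows from (\ref{nested}), and for those
coming from the second child it follows from (iii). So $x$ is the first point in
our order, and $(U,H)$ is the pair constructed above.
\endofpr

Let $uv$ be a needle with tip $x$. A child of $uv$ is called \textbf{rigid} if
it is a needle and its quadrilateral in $U$ has a reflex angle at $x$. By (iii),
a second child that is a needle is always rigid. A first child $ux$ that is a
needle but not rigid is flippable in $U$. Indeed, its tip lies to the right of
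$uv$, so the angle of its quadrilateral at $u$ is less than $\pi$ as well.

The \textbf{branch} of a candidate consists of the needles that equal it or
descend from it. Consider the subsets $H$ of the branch that are closed under
taking parents within the branch. Their number $m$ is the \textbf{order} of the
branch, and its \textbf{cost} is
\[
\sigma\ \ :=\ \ \sum_H\big(3|H|+\rho(H)\big),
\]
where $\rho(H)$ is the number of needles in $H$ that have a rigid child in $H$.
An empty branch has $m=1$ and $\sigma=0$. Define
\[
(\sigma_1,\dots,\sigma_7):=(0,3,9,18,26,41,48),\qquad
\sigma_m:=\max\{13m-43,\ 15m-63\}\quad(m\ge8).
\]
These numbers satisfy
\begin{equation}\label{lines}
\sigma_m\ \ge\ \max\{11m-29,\ 13m-43,\ 14m-53,\ 15m-63\}
\end{equation}
for all $m$, and $\sigma_m\ge\frac{41}{6}m$ for $m\ge6$. We call a branch
\textbf{cheap} if $m\in\{3,5\}$ and $\sigma=\sigma_m$.

\begin{lemma}\label{cost}
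A branch of order $m$ has cost at least $\sigma_m$. In a cheap branch, the first
child of the top needle is a flippable needle, neither of whose children is a
needle.
\end{lemma}

\textsc{Proof}: We use induction on $m$; the case $m=1$ is trivial. Let
$m',\sigma'$ and $m'',\sigma''$ belong to the first and the second child of the
top needle. Then
\begin{equation}\label{rec}
m=1+m'm'',\qquad
\sigma\ \ge\ 3m'm''+\sigma'm''+\sigma''m'+m'(m''-1),
\end{equation}
where the last term counts the sets $H$ that contain the second child. If the
first child is rigid, this term can be replaced by $m'm''-1$. Write
$\{m',m''\}=\{k,l\}$ with $k\ge l$. By induction,
\begin{equation}\label{rec2}
\sigma\ \ \ge\ \ l\sigma_k+k(\sigma_l+4l-1).
\end{equation}

For $l=1$ the right side is $\sigma_k+3k$. Its values for $k=1,\dots,6$ are
$3,9,18,30,41,59$, and for $k\ge7$ it exceeds $\sigma_k+15\ge\sigma_{k+1}$. For
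$2\le l\le k\le4$ we have:
\[
\begin{array}{c|cccccc}
(k,l)&(2,2)&(3,2)&(4,2)&(3,3)&(4,3)&(4,4)\\\hline
\mbox{right side of (\ref{rec2})}&26&48&76&87&134&204\\
\sigma_{kl+1}&26&48&74&87&132&192
\end{array}
\]
In the remaining cases $k\ge5$ and $l\ge2$, so $\sigma_m=15kl-48$. For
$l=2,3,4,5$ we insert $\sigma_k\ge11k-29$ in (\ref{rec2}) and find that
$\sigma-\sigma_m$ is at least $2k-10$, $8k-39$, $17k-68$, $25k-97$,
respectively. None of these is negative. For $l\ge6$ we get
$\sigma\ge(\frac{41}{3}+3)kl>15kl$.

Finally, (\ref{rec}) gives $\sigma\ge10$ for $(m',m'')=(1,2)$, and $\sigma\ge30$
for $(4,1)$ and $(1,4)$. So a cheap branch has $m'=2$. A rigid first child would
raise the bounds $9$ and $26$ by one. Hence the first child is not rigid, and so
it is flippable.
\endofpr

Let $m_1,m_2,m_3$ be the orders of the branches of the three sides of the root
of~$U$. Then $U$ has $N:=m_1m_2m_3$ haystacks. Let $j$ be the number of sides
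that are needles and are flippable in $U$, and let $e$ be the number of sides
that are not needles. For a haystack $H$, let $r_0(H)$ be the number of points
among $a,b,c$ that are reflex vertices of the star of $p$ in $T(U,H)$. Put
\[
G(U)\ \ :=\ \ \sum_H\big(s(p,T(U,H))-r_0(H)\big)\ -\ 15j\ +\ 15e .
\]

\begin{lemma}\label{root}
We have $G(U)\le g$, where
\[
g\ :=\ \begin{cases}
48&\mbox{if } e=3,\\
\max\{N+32,\ 2N+16\}&\mbox{if } e=2,\\
\max\{N+17,\ 2N-14\}&\mbox{if } e=1,\\
\max\{4,\ \frac32N-41\}&\mbox{if } e=0.
\end{cases}
\]
\end{lemma}

\textsc{Proof}: Only the edges $pa,pb,pc$ can be counted by $s$. For any other
edge at $p$, both of its triangles lie in the closed cone of one side of the
root.

Suppose that the side $ab$ is a needle with tip $x$. The line $cp$ cuts $C(a,b)$
into a part next to $a$ and a part next to $b$. We say that $ab$ \textbf{leans}
to $a$ or to $b$ according to the part that contains $x$, and similarly for the
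other sides. We make two observations.

First, if $ab$ leans to $a$ and $ab\in H$, then $pa$ is not counted by $s$. This
is because the angle at $p$ from $c$ through $a$ to $x$ is less than $\pi$.

Second, suppose that the needle $ab$ is not flippable in $U$, say because $caxb$
is reflex at~$a$. Then $a$ is a reflex vertex of the star whenever $ab\in H$.
Moreover the quadrilateral $pcax$ is reflex at $a$, hence not at $p$, so $ab$
leans to $a$.

For $z\in\{a,b,c\}$, let $P_z$ be the product of the orders of the sides that
lean to $z$, and let $P'_z$ be the product over the unflippable ones among them.
By the two observations, $pz$ is counted by $s$ for at most $N/P_z$ haystacks,
and $z$ is reflex for at least $N-N/P'_z$ haystacks. Attribute the term $-15$ of
a flippable needle to the vertex it leans to. The contribution of $z$ to
$G(U)-15e$ is then bounded as follows; here all orders $k,l$ are at least $2$.
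\[
\begin{array}{l|l}
\mbox{sides leaning to $z$}&\mbox{contribution at most}\\\hline
\mbox{none}&N\\
\mbox{one, of order $k$, unflippable}&2N/k-N\ \le\ 0\\
\mbox{one, of order $k$, flippable}&N/k-15\ \le\ N/2-15\\
\mbox{two, of orders $k,l$, neither flippable}&2N/(kl)-N\\
\mbox{two, of orders $k,l$, one flippable}&N/(kl)-N/2-15\\
\mbox{two, of orders $k,l$, both flippable}&N/(kl)-30
\end{array}
\]
For $e=3$ and $e=2$ this gives the claim at once. For $e=1$ and $j=0,1,2$ it
gives the bounds $N+17$, $\frac32N+1$, $2N-14$, and the middle one is below the
average of the other two.

For $e=0$ it suffices to show $G(U)\le4+j(N/2-15)$. This is clear if the three
sides lean to different vertices. Otherwise two sides lean to one vertex, the
third side leans to another, and none leans to the last. Let $A\ge4$ be the
product of the orders of the first two sides and $B\ge2$ the order of the third,
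so that $N=AB$. Set aside $N/2-15$ for every flippable side. What remains is at
most $2B-N$ at the first vertex, $A-N/2$ at the second, and $N$ at the last. The
sum is $4-\frac12(A-4)(B-2)\le4$.
\endofpr

\textsc{Proof of Theorem~\ref{main}:}\\
We will show that every interior point $p$ satisfies
\begin{equation}\label{goal}
\sum_T w(p,T)\ \ \le\ \ 100\,f(S\setminus\{p\}).
\end{equation}
Summing over $p$ and using Lemma~\ref{weights}, we then get
$n f(S)\le25\sum_p f(S\setminus\{p\})$. This gives $f(S)\le25^n$ by induction on
$n$, since a triangle without interior points has one triangulation. It also
gives the second statement, since $f(S\setminus\{p\})$ is the number of
triangulations of $S$ in which $p$ has degree~$3$.

Give each $U$ the charge $\sum_H w(p,T(U,H))$. By Lemma~\ref{bij}, the total
charge is the left side of (\ref{goal}). In $T(U,H)$ the point $p$ has degree
$3+|H|$. Its star has at least $r_0(H)+\rho(H)$ reflex vertices, because the tip
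of a needle with a rigid child in $H$ is reflex. Let $\sigma^{(i)}$ be the cost
of the branch of the $i$-th side, and put $M_i:=N/m_i$. The charge of $U$ is
then at most
\begin{equation}\label{initial}
13N-\sum_{i=1}^3\sigma^{(i)}M_i+\sum_H\big(s(p,T(U,H))-r_0(H)\big).
\end{equation}
We move charge by two rules. Let $t(M):=4$ for $M\le9$ and $t(M):=2$ for
$M\ge10$.
\smallskip

\textbf{Rule 1:} For each side of the root that is a flippable needle, $U$ pays
$15$ to the triangulation obtained by flipping this side.

The new edge is a side of the new root, since $p$ lies in one of the two new
triangles. By (ii) the old edge was the Delaunay diagonal of the quadrilateral.
So the new edge is not, and it violates (ii). The payer is recovered by flipping
it back. Thus a triangulation receives at most one payment for each side that is
not a needle. Rule~1 therefore turns the last sum in (\ref{initial}) into at
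most $G(U)$.
\smallskip

\textbf{Rule 2:} If the branch of the $i$-th side is cheap, $U$ pays $t(M_i)$ to
the triangulation $U'$ obtained by flipping the first child of this side.

Let $uv$ be the side, $x$ its tip, and $y$ the tip of $ux$. The flip is possible
by Lemma~\ref{cost}, and it replaces $ux$ by $yv$. It takes place in the closure
of $W(u,v)$, so it changes neither the root nor the other two branches. In $U'$
the side $uv$ is a needle with tip $y$. Its first child $uy$ was not a needle in
$U$, and it is not one in $U'$: the triangle to its right, if there is one, is
unchanged, and (iii) is void for it in both triangulations. Its second child
$yv$ violates (iii), because $x$ lies to the left of $uy$. So $uv$ has order $2$
in $U'$, and $U$ is recovered by flipping the second child of $uv$. Thus a
triangulation receives at most one payment, of amount $t(M_i)$, for each side
with $m_i=2$.
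\smallskip

A side with $m_i\in\{3,5\}$ either pays $t(M_i)$ or has
$\sigma^{(i)}\ge\sigma_{m_i}+1$. Put $h_i:=\sigma_{m_i}/m_i$. By
Lemmas~\ref{cost} and~\ref{root}, the final charge of $U$ is at most
$\Psi:=D+g+\tau$, where
\[
D:=N(13-h_1-h_2-h_3),\qquad
\tau:=\sum_{i:\,m_i=2}t(M_i)\ -\sum_{i:\,m_i\in\{3,5\}}\min\{M_i,t(M_i)\}.
\]
The number $\Psi$ depends only on the three orders, which we arrange as
$m_1\ge m_2\ge m_3$. It remains to check that $\Psi\le100$. For
$m_i=1,2,3,4,5$ we have $h_i=0,\ 1.5,\ 3,\ 4.5,\ 5.2$, and $h_i\ge\frac{41}{6}$
for $m_i\ge6$. We will also use
\begin{equation}\label{large}
\lambda m-\sigma_m\ \le\ 7\lambda-48\qquad(m\ge6,\ \ 7\le\lambda\le13),
\end{equation}
which follows from $\sigma_6=41$ and $\sigma_m\ge13m-43$.
\smallskip

\textbf{Case 1:} $m_2=1$.\\
If $m_1=1$, then $\Psi=61$. Otherwise (\ref{lines}) gives
$\Psi\le\max\{53+32,\ 63+16\}+4=89$.
\smallskip

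\textbf{Case 2:} $2\le m_2\le m_1\le5$.\\
There are thirty triples $(m_1,m_2,m_3)$, written below as strings of digits.
{\small
\[
\begin{array}{c|rrrrrrrrrr}
&221&321&331&421&431&441&521&531&541&551\\\hline
D&40&51&63&56&66&64&63&72&66&65\\
g&21&23&26&25&29&33&27&32&37&42\\
\tau&8&2&-6&4&-4&0&2&-7&-4&-8\\
\Psi&69&76&83&85&91&97&92&97&99&99\\
\multicolumn{11}{c}{}\\
&222&322&332&333&422&432&433&442&443&444\\\hline
D&68&84&99&108&88&96&90&80&48&-32\\
g&4&4&4&4&4&4&13&7&31&55\\
\tau&12&4&-4&-12&8&-2&-4&2&-2&0\\
\Psi&84&92&99&100&100&98&99&89&77&23\\
\multicolumn{11}{c}{}\\
&522&532&533&542&543&544&552&553&554&555\\\hline
D&96&99&81&72&18&-96&55&-30&-190&-325\\
g&4&4&26.5&19&49&79&34&71.5&109&146.5\\
\tau&0&-4&-8&-2&-4&-2&-2&-6&-4&-6\\
\Psi&100&99&99.5&89&63&-19&87&35.5&-85&-184.5
\end{array}
\]}

\textbf{Case 3:} $m_1\ge6$, $m_2\ge2$ and $m_3=1$.\\
With $m=m_1$, the sum $D+g$ is the larger of
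\[
X:=m_2\big((14-h_2)m-\sigma_m\big)+17,\qquad
Y:=m_2\big((15-h_2)m-\sigma_m\big)-14 .
\]
We use (\ref{large}), and note that $\tau\le0$ unless $m_2=2$.
\begin{itemize}\itemsep=0pt
\item For $m_2=2$ we get $X\le96$, and $Y\le2\cdot53-14=92$ by (\ref{lines}).
Also $\tau\le4$.
\item For $m_2=3$ we get $X\le104$ and $Y\le94$. If $m\le9$, then $\tau=-4$. If
$m\ge10$, then (\ref{lines}) gives $X\le3(43-2m)+17\le86$.
\item For $m_2=4$ we get $X\le91$ and $Y\le88$. For $m_2=5$ we get $X\le85$ and
$Y\le89$.
\item For $m_2\in\{6,7\}$ we have $h_2>6.8$, so $X<34$ and $Y<52$.
\item For $m_2\ge8$ we have $h_1,h_2\ge\frac{61}{8}$. Hence $h_1+h_2>15$ and
$X,Y\le17$.
\end{itemize}

\textbf{Case 4:} $m_1\ge6$ and $m_3\ge2$.\\
With $m=m_1$ and $K=h_2+h_3$, the sum $D+g$ is the larger of
\[
X:=M_1\big((13-K)m-\sigma_m\big)+4,\qquad
Y:=M_1\big((14.5-K)m-\sigma_m\big)-41 .
\]
Since $M_2,M_3\ge12$, each side of order $2$ adds only $2$ to $\tau$. We use
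(\ref{large}) again.
\begin{itemize}\itemsep=0pt
\item For $(m_2,m_3)=(2,2)$ we get $X\le92$, $Y\le89$ and $\tau=4$.
\item For $(3,2)$ we get $X\le73$, $Y\le91$ and $\tau\le2$.
\item For $(4,2)$, $(3,3)$, $(5,2)$, $(4,3)$ we have $K\ge6$ and $M_1\le12$. So
$X\le16$, $Y\le97$ and $\tau\le2$.
\item For all other pairs $K\ge8.2$. Hence $h_1+K>15$ and $\Psi\le6$.
\end{itemize}
Thus no $U$ ends with a charge above $100$, which proves (\ref{goal}).
\endofpr

Several other families of crossing-free straight-line graphs are bounded in
terms of the maximum $f(n)$ of $f(S)$ over all $n$-point sets. By
\cite{HSSSTW}, a set of $n$ points in general position has at most
$6.9283^nf(n)$ crossing-free graphs, of which $O(4.7022^n)f(n)$ are spanning
trees and $O(5.3514^n)f(n)$ are forests. By \cite{SSW}, it has
$O(1.8181^n)f(n)$ crossing-free spanning cycles. So Theorem~\ref{main} lowers
the bases of the upper bounds as follows.
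\begin{center}
\begin{tabular}{l|l|r}
&previous&new\\\hline
all crossing-free graphs&$187.53$ \cite{SS2}&$173.21$\\
forests&$160.55$ \cite{HSSSTW}&$133.79$\\
spanning trees&$141.07$ \cite{HSSSTW}&$117.56$\\
spanning cycles&$54.55$ \cite{SSW}&$45.46$
\end{tabular}
\end{center}

The exact growth rate of $f(n)$ remains open, and we do not expect it to
be~$25$. The Koch chains of Rutschmann and Wettstein \cite{RW} have
$\Omega(9.08^n)$ triangulations, so that
\[
9.08\ \ \le\ \ \limsup_{n\to\infty}f(n)^{1/n}\ \ \le\ \ 25 .
\]

\end{document}
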